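\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,total={6.5in,9.5in}]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathbb I}

\title{Sharp Bounds on the Distribution of Welfare from Discrete Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Cap\'eau, De Sadeleer, and Maes express the joint distribution of welfare and choice through transition probabilities, which require panel data. We determine exactly what cross-sectional data reveal about this distribution, under their assumptions and no others. The sharp bounds are limits of minimum cuts in networks whose capacities are differences of choice probabilities. They are sharp uniformly in the welfare level, and the cuts describe the entire identified set for the distribution of welfare among those who choose a given alternative. We also characterize the identified set for welfare before and after a price change. In general, no finite collection of choice probabilities determines the sharp bounds. One finite network suffices when the choice probabilities are those of an additive model with independent log-concave errors. For multinomial logit probabilities, we obtain a closed form with any number of alternatives.
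\end{abstract}

\section{Introduction}

Welfare analysis in discrete choice random utility models (DC-RUMs) often links two situations faced by the same person. One may ask how well-off the future users of a subsidized service are today, or whether a reform mainly benefits those who were initially badly off. A cross-section shows each person in one situation only.

Cap\'eau, De Sadeleer, and Maes (2023, henceforth CDM) study such questions for nested opportunity set (NOS) welfare measures, with unrestricted preference heterogeneity. Their Theorem~1 writes the joint distribution of welfare and choice as a transition probability at virtual prices. Their Proposition~1 and Theorem~2 extend the approach to welfare before and after a price change. For researchers without panel data, their Proposition~3 bounds the transition probabilities by Boole--Fr\'echet and revealed preference inequalities.

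CDM call these bounds sharp. Their argument exhibits, for each bound, some model that reaches or approaches it, but it does not hold the observed choice probabilities fixed. For given choice probabilities the bounds can be far from sharp. In the logit example of Section~\ref{sec:logit}, they give $[0,1/3]$ for a probability whose identified set is $[1/30,1/12]$.

We obtain the exact cross-sectional counterpart of CDM's Theorem~1. First, Theorem~\ref{thm:main} gives the sharp bounds for any number of alternatives, any NOS measure, and any choice probabilities that the model can generate. It also describes all compatible distributions of welfare among the choosers of an alternative. Second, Theorem~\ref{thm:joint} gives the identified set for the joint distribution of choices and welfare before and after a price change. Third, we ask whether the answer reduces to a finite formula. In general it does not (Proposition~\ref{prop:nofinite}). For a class that includes logit and independent probit probabilities, it reduces to one finite linear program (Theorem~\ref{thm:finite}). For logit probabilities we find the bounds in closed form (Theorem~\ref{thm:logit}).

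\paragraph{Related literature.}
Bhattacharya (2015, 2018) shows that choice probabilities identify the marginal distributions of the compensating and equivalent variation. For additive models, de Palma and Kilani (2011) derive the transition probabilities. We never require the population to be additive, even when its choice probabilities have an additive rationalization. Kitamura and Stoye (2019) derive sharp bounds on counterfactual demand from finitely many budgets; their bounds on distribution functions are pointwise. Kamat and Norris (2021) bound average welfare when demand is observed at few prices. In our problem demand is known everywhere, and the uncertainty concerns how one person's choices fit together.

Our networks adapt the flow representation of finite random utility models due to Fiorini (2004), which builds on Block and Marschak (1960) and Falmagne (1978). Chang, Saito, and Zhu (2026) develop flow formulations for testing such models, including on consumption budgets. Exchanging segments of rankings without changing choice probabilities is an idea of Fishburn (1998), developed by Turansick (2022) and Caradonna and Turansick (2024). The finite flow arguments we use are those of Ford and Fulkerson (1956), Gale (1957), and Megiddo (1974). Our main technical tasks are to turn flows into continuous, strictly increasing utilities that match the data at \emph{every} budget, and to solve the resulting flow problems.

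\paragraph{Outline of the paper.}
Section~\ref{sec:framework} sets out the model and the networks. Section~\ref{sec:results} contains the general results, Section~\ref{sec:implement} treats computation, and Section~\ref{sec:conclusion} concludes. Proofs are in the Appendix.

\section{Conceptual framework}\label{sec:framework}

\subsection{Discrete choice model and welfare measures}

\paragraph{Preferences.}
The alternatives are $\C=\{1,\dots,n\}$, with $n\ge2$. We describe a budget by its vector $x\in\R^n$ of residual incomes, $x_c=y-p_c$. A preference type assigns utility $U_c(s)$ to the bundle $(c,s)$ of alternative $c$ and residual income $s$. We maintain CDM's Assumptions~1--3, in the following form.

\begin{assumption}\label{ass}
For every type, $U_1,\dots,U_n:\R\to\R$ are continuous and strictly increasing, and have the same range. For $c\ne d$ and all $s,r\in\R$, $\Pr[U_c(s)=U_d(r)]=0$. The distribution of types does not depend on the budget, and the choice at $x$ is $J(x)=\arg\max_cU_c(x_c)$.
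\end{assumption}

The common range is CDM's condition (R1), and the absence of ties is their (R2). A distribution of types that satisfies Assumption~\ref{ass} is a \emph{population}.

\paragraph{Choice and transition probabilities.}
Write $P_i(x)=\Pr[J(x)=i]$ and $P_{ij}(x,x')=\Pr[J(x)=i,J(x')=j]$. Each $P_i$ is continuous, by dominated convergence. The researcher knows $P=(P_i)$ on $\R^n$. Let $\M(P)$ be the set of populations that generate $P$, and suppose it is nonempty.

The \emph{identified set} of a parameter is the closure of its set of values on $\M(P)$. The \emph{sharp bounds} on a probability are its infimum and supremum on $\M(P)$. Every value strictly between them is attained, because $\M(P)$ is convex.

\paragraph{Welfare measures.}
A NOS measure is specified by a closed set $\Lambda\subseteq\R$ and a continuous, nondecreasing family $(y^w)_{w\in\Lambda}$ in $\R^n$. Welfare in alternative $k$ with residual income $t$ is
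\[
W(t,k)=\max\{w\in\Lambda: U_k(t)\ge\max\nolimits_cU_c(y_c^w)\}.
\]
CDM's limit conditions on $y^w$ ensure that the maximum exists. Money metric utilities have $y^w_c=w-p_c^{ref}$. We use only that, for $w\in\Lambda$,
\begin{equation}\label{eq:nos}
W(t,k)\ge w\iff U_k(t)\ge\max\nolimits_cU_c(y_c^w).
\end{equation}
Fix $t,k,x',j$ and put $W=W(t,k)$. CDM's Theorem~1 states that
\begin{equation}\label{eq:cdm}
H(w):=\Pr[W\ge w,\ J(x')=j]=P_{kj}\big((t,y^w_{-k}),x'\big)\,\I[y_k^w\le t].
\end{equation}

\subsection{Choice probabilities as a network}

A \emph{grid} $\G$ consists of a finite nonempty set $\G_c\subset\R$ for each alternative. It contains $x$ if $x_c\in\G_c$ for all $c$. The grid divides $\R^n$ into rectangular \emph{cells}. An \emph{edge in direction $c$} leads from a cell to its upper neighbor in coordinate $c$. If their common face is $\{z:z_c=s,\ l_d<z_d<h_d\text{ for }d\ne c\}$, the edge has \emph{capacity}
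\begin{equation}\label{eq:cap}
m(e)=\sum_{S\subseteq\C\setminus\{c\}}(-1)^{|S|}P_c(z^S)
=\Pr\big[U_d(l_d)<U_c(s)<U_d(h_d)\text{ for all }d\ne c\big].
\end{equation}
Here $z^S_c=s$, $z^S_d=h_d$ for $d\in S$, and $z^S_d=l_d$ otherwise. Infinite arguments denote limits. The second equality is inclusion--exclusion.

A \emph{path} runs from the bottom cell to the top cell. Equivalently, it ranks the bundles $(c,s)$, $s\in\G_c$, from worst to best, with more income preferred within each alternative. A type's indifference curve $u\mapsto(U_c^{-1}(u))_{c\in\C}$ almost surely traces a path, and it uses $e$ with probability $m(e)$. Any distribution on paths that uses every edge $e$ with probability $m(e)$ is called a \emph{routing}.

If $\G$ contains $x$, then $J(x)$ is the direction of the edge by which the path enters the orthant $\{z>x\}$. If $t\in\G_k$ and $\G$ contains $y^w$, then by \eqref{eq:nos} the edge by which it enters $\{z_k>t\}$ determines whether $W\ge w$. Whenever we evaluate an event on a grid, the grid is understood to contain the points that define the event.

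A sequence $\G^1\subset\G^2\subset\cdots$ is \emph{exhausting} if $\bigcup_N\G^N_c$ is dense in $\R$ for every $c$. Restricting the rankings of a routing to a coarser grid gives a routing, since \eqref{eq:cap} is additive. The restrictions to $\G^1$ of the routings on $\G^N$ therefore form a decreasing sequence of nonempty compact polytopes $\mathcal R^N$.

\begin{lemma}\label{lem:real}
For every exhausting sequence, the identified set for the distribution of the path on $\G^1$ is $\bigcap_N\mathcal R^N$.
\end{lemma}

Compactness alone does not prove this, because a limit of rankings need not have a continuous, strictly increasing representation. The proof repairs such a limit without changing any choice probability.

\section{Identified sets for welfare levels and welfare differences}\label{sec:results}

\subsection{Distribution of the NOS welfare measures}

A \emph{barrier} for an event $F$ is a set of edges that meets every path in $F$. Define
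\[
\kappa_\G[F]=\min\Big\{\sum_{e\in B}m(e): B\text{ is a barrier for }F\text{ on }\G\Big\},
\qquad \kappa[F]=\inf_\G\kappa_\G[F].
\]
Both depend on $P$ alone. The union bound gives $\Pr[F]\le\kappa[F]$, and $\kappa_\G[F]$ weakly decreases when the grid is refined. Finitely many levels $w_1<\dots<w_r$ in $\Lambda$ divide it into \emph{brackets}: its intersections with $(-\infty,w_1),[w_1,w_2),\dots,[w_r,\infty)$.

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass}, the following hold for every NOS measure.
\begin{enumerate}
\item[(i)] For $w\in\Lambda$, the sharp bounds on $H(w)$ are
\[
\underline H(w)=P_j(x')-\kappa[W<w,\ J(x')=j],\qquad
\overline H(w)=\kappa[W\ge w,\ J(x')=j].
\]
\item[(ii)] For every $\epsilon>0$, a single population in $\M(P)$ has $\sup_w|H(w)-\overline H(w)|<\epsilon$. The same is true of $\underline H$.
\item[(iii)] Let $\sigma$ be a Borel measure on $\Lambda$ with mass $P_j(x')$. The function $w\mapsto\sigma([w,\infty))$ is a uniform limit of functions $H$ generated by $\M(P)$ if and only if
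\begin{equation}\label{eq:core}
\sigma(E)\le\kappa[W\in E,\ J(x')=j]\quad\text{for every finite union $E$ of brackets.}
\end{equation}
\end{enumerate}
Each $\kappa$ above is the limit of $\kappa_{\G^N}$ along any exhausting sequence, and each $\kappa_{\G^N}$ is the value of an ordinary maximum flow problem.
\end{thm}

When $P_j(x')>0$, dividing by it gives the identified set for welfare conditional on the choice. By (ii), this set has a least and a greatest element in first-order stochastic dominance. These two distributions give the sharp bounds on $\mathbb E[h(W)\mid J(x')=j]$ for all bounded increasing functions $h$ at once.

The same proof replaces the bounds in CDM's Proposition~3.

\begin{corollary}\label{cor:trans}
The sharp bounds on $P_{ij}(x,x')$ are
\[
\underline P_{ij}=P_j(x')-\kappa[J(x)\ne i,\ J(x')=j],\qquad
\overline P_{ij}=\kappa[J(x)=i,\ J(x')=j].
\]
\end{corollary}

With two alternatives, (iii) describes the whole joint distribution of $W$ and $J(x')$, because the marginal distribution of $W$ is identified. With three, there can be further restrictions across alternatives.

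\begin{proposition}\label{prop:three}
For $n=3$, there exist $P$, a money metric utility, and measures $\sigma_1,\sigma_2,\sigma_3$ that sum to the distribution of $W$, such that each $\sigma_j$ satisfies (iii) for alternative $j$, but the triple is outside the identified set for the distribution of $(W,J(x'))$.
\end{proposition}

Lemma~\ref{lem:real} captures all such restrictions, as it applies to any finite list of choices and welfare brackets. We now apply it to a price change.

\subsection{Joint distribution of welfare before and after a price change}

Let $W_0$ and $W_1$ be welfare in the bundles chosen at $x$ and $x'$. The functions
\[
H_{ij}(w,w')=\Pr[W_0\ge w,\ W_1\ge w',\ J(x)=i,\ J(x')=j]
\]
are the object of CDM's Proposition~1. They determine the joint distribution of levels and differences in CDM's Theorem~2.

\begin{thm}\label{thm:joint}
A family $(H_{ij})$ belongs to the identified set, under pointwise convergence, if and only if the following holds. For every finite $\Lambda_0\subseteq\Lambda$ and every grid containing $x$, $x'$, and $(y^w)_{w\in\Lambda_0}$, some routing reproduces the family on $\Lambda_0^2$.

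If $g$ is a function of the two choices and the two welfare brackets, the sharp upper bound on $\mathbb E g$ is the decreasing limit, along any exhausting sequence, of the linear programs
\[
\max\{\mathbb E_\pi g:\ \pi\text{ is a routing on }\G^N\}.
\]
\end{thm}

\section{Discussion on implementation}\label{sec:implement}

The bounds can be computed in three steps.
\begin{description}
\item[Step 1:] Choose a grid that contains the actual and virtual budgets of interest.
\item[Step 2:] Obtain the capacities from the choice probabilities by \eqref{eq:cap}.
\item[Step 3:] Solve the flow problem of Lemma~\ref{lem:flow} in the Appendix, or the program in Theorem~\ref{thm:joint}.
\end{description}
Every grid gives valid bounds. We next ask when refining it is necessary.

\subsection{When one grid suffices}

Refinement can matter even with two alternatives and no income effects in demand.

\begin{proposition}\label{prop:nofinite}
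Let $n=2$ and $P_1(z)=F(z_1-z_2)$, where $F$ has a positive continuous density with $f(s)>f(0)$ for $0<|s|\le1$. For $x=(0,0)$ and $x'=(1,1)$, we have $\overline P_{12}=f(0)$, and every grid gives a strictly larger bound. For every finite set of budgets, another such $P$ agrees with the given one on that set and has a different sharp bound.
\end{proposition}

An equal mixture of standard logistic distributions centered at $-3$ and $3$ is an example. Thus no formula that uses finitely many values of $P$ is sharp for all $P$. For a standard class of choice probabilities, however, the first grid is already exact.

\begin{thm}\label{thm:finite}
Suppose $P$ coincides with the choice probabilities of a model $U_c(s)=V_c(s)+\varepsilon_c$, where each $V_c$ is an increasing bijection of $\R$ and the $\varepsilon_c$ are independent with positive log-concave densities. Then every routing on a grid extends to every finer grid. Hence $\mathcal R^N=\mathcal R^1$ for all $N$, and the bounds in Theorems~\ref{thm:main} and~\ref{thm:joint} and Corollary~\ref{cor:trans} equal their values on any grid that defines the events concerned.
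\end{thm}

The hypothesis concerns only the observed function $P$. The bounds still range over all populations in $\M(P)$.

\subsection{Closed-form bounds for logit choice probabilities}\label{sec:logit}

Let $P_c(z)=e^{V_c(z_c)}/\sum_de^{V_d(z_d)}$, with $V_c$ as in Theorem~\ref{thm:finite}. Nonlinear $V_c$ allow for income effects. Put
\[
a_c=e^{V_c(x_c)},\qquad a_c'=e^{V_c(x'_c)},\qquad \delta_c=\max(a_c'-a_c,0),\qquad A=\sum\nolimits_ca_c.
\]
Let $a_S$ and $\delta_S$ denote sums over $S$, and let $\bar x$ be the coordinatewise maximum of $x$ and $x'$. For $I\subseteq\C$, set $\Gamma_j(I)=0$ if $\delta_j=0$, and otherwise
\begin{equation}\label{eq:gamma}
\Gamma_j(I)=\min_{M\subseteq T}\left\{
\frac{\delta_j\,\big(a_{(I\cup M)\setminus\{j\}}+\delta_M\big)}{(A+\delta_M)(A+\delta_M+\delta_j)}
+\frac{a_j\,\I[j\in I]}{A+\delta_M}\right\},\qquad T=\{c\ne j:\delta_c>0\}.
\end{equation}
Define $\Gamma'_j(I)$ in the same way with $x$ and $x'$ interchanged.

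\begin{thm}\label{thm:logit}
Let $D_{ij}=P_j(\bar x)\,\I[i=j,\ x_j=x_j']$. For logit choice probabilities, the sharp bounds on $P_{ij}(x,x')$ are
\begin{align*}
\overline P_{ij}&=D_{ij}+\Gamma_j(\{i\})+\Gamma_i'(\{j\}),\\
\underline P_{ij}&=D_{ij}+P_j(\bar x)\I[x_j'>x_j]-\Gamma_j(\C\setminus\{i\})
+P_i(\bar x)\I[x_i>x_i']-\Gamma_i'(\C\setminus\{j\}).
\end{align*}
List $T$ with the members of $I$ first and the others by decreasing $a_c'/a_c$. The minimum in \eqref{eq:gamma} is attained at an initial segment of this list, possibly empty, so at most $n$ terms need to be compared.
\end{thm}

Substitution in \eqref{eq:cdm} gives $\underline H$ and $\overline H$ in closed form for every NOS measure.

\paragraph{Example.}
Take $n=3$, $V_c(s)=s$, $x=(0,0,0)$, and $x'=(0,\log2,\log3)$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcccccc}
\toprule
 & $P_{12}$ & $P_{13}$ & $P_{22}$ & $P_{23}$ & $P_{32}$ & $P_{33}$\\
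\midrule
CDM & $[0,\frac13]$ & $[0,\frac13]$ & $[\frac15,\frac13]$ & $[0,\frac13]$ & $[0,\frac13]$ & $[\frac14,\frac13]$\\
Sharp & $[\frac1{30},\frac1{12}]$ & $[\frac1{12},\frac2{15}]$ & $[\frac15,\frac3{10}]$ & $[\frac1{30},\frac2{15}]$ & $[0,\frac1{12}]$ & $[\frac14,\frac13]$\\
\bottomrule
\end{tabular}
\end{center}
For the money metric $y^w=(w,w,w)$, the first column bounds $\Pr[W(0,1)\ge0,\ J(x')=2]$.

\section{Concluding remarks}\label{sec:conclusion}

We have characterized what choice probabilities imply about the welfare distributions that CDM identify from panel data. The general results treat $P$ as known at all budgets. With limited price variation, barriers whose capacities are observed still give valid bounds, but we do not claim that these are always sharp. Statistical inference and rates of convergence under grid refinement are left for future work.

\section*{References}
{\footnotesize
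\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bhattacharya, D. (2015). Nonparametric welfare analysis for discrete choice. \emph{Econometrica} 83.
\item Bhattacharya, D. (2018). Empirical welfare analysis for discrete choice: Some general results. \emph{Quantitative Economics} 9.
\item Block, H.~D., and J. Marschak (1960). Random orderings and stochastic theories of responses. In \emph{Contributions to Probability and Statistics}. Stanford University Press.
\item Cap\'eau, B., L. De Sadeleer, and S. Maes (2023). Identifying the distribution of welfare from discrete choice. arXiv:2303.02645.
\item Caradonna, P., and C. Turansick (2024). Identifying restrictions on the random utility model. arXiv:2408.06547.
\item Chang, H., K. Saito, and M. Zhu (2026). Alternative computational formulations for testing discrete-choice random utility models: Half-space and network-flow formulations. arXiv:2611.19177.
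\item de Palma, A., and K. Kilani (2011). Transition choice probabilities and welfare analysis in additive random utility models. \emph{Economic Theory} 46.
\item Falmagne, J.-C. (1978). A representation theorem for finite random scale systems. \emph{Journal of Mathematical Psychology} 18.
\item Fiorini, S. (2004). A short proof of a theorem of Falmagne. \emph{Journal of Mathematical Psychology} 48.
\item Fishburn, P.~C. (1998). Stochastic utility. In \emph{Handbook of Utility Theory}, Vol.~1. Kluwer.
\item Ford, L.~R., and D.~R. Fulkerson (1956). Maximal flow through a network. \emph{Canadian Journal of Mathematics} 8.
\item Gale, D. (1957). A theorem on flows in networks. \emph{Pacific Journal of Mathematics} 7.
\item Kamat, V., and S. Norris (2021). Estimating welfare effects in a nonparametric choice model: The case of school vouchers. arXiv:2002.00103.
\item Kitamura, Y., and J. Stoye (2019). Nonparametric counterfactuals in random utility models. arXiv:1902.08350.
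\item Megiddo, N. (1974). Optimal flows in networks with multiple sources and sinks. \emph{Mathematical Programming} 7.
\item Turansick, C. (2022). Identification in the random utility model. \emph{Journal of Economic Theory} 203.
\end{list}}

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:real}}

Every population in $\M(P)$ induces a routing on every grid, and $\bigcap_N\mathcal R^N$ is closed. This gives one inclusion. We prove the other in three steps.

\paragraph{Step 1: Limit rankings.}
Let $D_c=\bigcup_N\G_c^N$ and $D=\{(c,s):s\in D_c\}$. Let $\Omega$ be the set of strict total orders $\prec$ on $D$ with $(c,s)\prec(c,s')$ whenever $s<s'$. It is a compact metrizable subset of $\{0,1\}^{D\times D}$. Fix a population in $\M(P)$. As ties have probability zero, it induces a law $\mu$ on $\Omega$.

Let $\mathcal K$ be the set of laws on $\Omega$ that induce a routing on every $\G^N$. It is weakly compact, because cylinder sets are both open and closed. Write $L_b=\{b'\in D:b'\prec b\}$. The edge by which a path passes a bundle $b$ records exactly which grid bundles lie in $L_b$. Thus
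\begin{equation}\label{eq:K}
\nu\in\mathcal K\iff\text{for each }b\in D,\ L_b\text{ has the same law under $\nu$ and $\mu$.}
\end{equation}

Take $\pi\in\bigcap_N\mathcal R^N$. For each $N$, extend it to a routing on $\G^N$, and extend each path arbitrarily to an element of $\Omega$. A weak limit point of the resulting laws lies in $\mathcal K$ and restricts to $\pi$. It remains to show that the laws induced by $\M(P)$ are dense in $\mathcal K$.

\paragraph{Step 2: Interlaced rankings are dense.}
For $s<s'$ in $D_c$, let $\Omega(c,s,s')$ be the set of orders in which every alternative has a bundle strictly between $(c,s)$ and $(c,s')$. This set is open, so the laws giving it probability one form a $G_\delta$ subset of $\mathcal K$. We show that this subset is dense. Fix $\nu\in\mathcal K$, $N$, and $\epsilon>0$, and let $\ell$ denote the path on $\G^N$.

For real $\tau$, consider the initial segment $S_\tau=\bigcup_{r\in D_c,\,r<\tau}L_{(c,r)}$. It is an increasing limit of sets $L_b$, so it has the same law under $\nu$ and $\mu$. Let $h_\tau(S)$ be a Borel version of the conditional probability vector of $\ell$ given $S_\tau=S$ under $\nu$. Define the bounded, finite-dimensional random vector
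\[
Y_\tau=\Big(h_\tau(S_\tau),\ (\I[b\in S_\tau])_{b\text{ a bundle of }\G^N}\Big).
\]
The space $L^1(\mu)$ is separable and the interval $(s,s')$ is uncountable. Hence there are $s<\tau<\tau'<s'$ with $\mathbb E_\mu\|Y_\tau-Y_{\tau'}\|_1<\epsilon$.

Draw $\prec_2$ from $\mu$, and put $S=S_\tau(\prec_2)$ and $S'=S_{\tau'}(\prec_2)$. Given $\prec_2$, draw paths $(\ell_1,\ell_3)$ from a maximal coupling of $h_\tau(S)$ and $h_{\tau'}(S')$. The pair $(S,\ell_1)$ has the law of $(S_\tau,\ell)$ under $\nu$. By disintegration we can draw an order $\prec_1$ with law $\nu$, with $S_\tau(\prec_1)=S$, and with path $\ell_1$. Likewise draw $\prec_3$ with law $\nu$, with $S_{\tau'}(\prec_3)=S'$, and with path $\ell_3$.

Define $\prec\,\in\Omega$ by listing $S$ in the order $\prec_1$, then $S'\setminus S$ in the order $\prec_2$, then $D\setminus S'$ in the order $\prec_3$. It has three properties.

First, its law is in $\mathcal K$. Indeed, for any Borel set $E$,
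\[
\Pr[L_b(\prec)\in E]=\nu[L_b\in E,\ b\in S_\tau]+\mu[L_b\in E,\ b\in S_{\tau'}\setminus S_\tau]+\nu[L_b\in E,\ b\notin S_{\tau'}].
\]
The event $b\in S_\tau$ depends only on $L_b$: it says that $(c,r)\notin L_b\cup\{b\}$ for some $r<\tau$ in $D_c$. By \eqref{eq:K}, the sum equals $\mu[L_b\in E]$.

Second, $\prec\,\in\Omega(c,s,s')$ almost surely. In terms of the utilities behind $\prec_2$, we have $S'\setminus S=\{(d,r)\in D:U_c(\tau)\le U_d(r)<U_c(\tau')\}$. This set contains a bundle of every alternative, while $(c,s)\in S$ and $(c,s')\notin S'$.

Third, with probability at least $1-\epsilon$, we have $\ell_1=\ell_3$ and $S'\setminus S$ contains no bundle of $\G^N$. The path of $\prec$ is then $\ell_1$, so its law is within $\epsilon$ in total variation of the law under $\nu$.

As $N$ and $\epsilon$ are arbitrary, the $G_\delta$ set is dense. By Baire's theorem, the laws concentrated on $\Omega^*=\bigcap_{c,s,s'}\Omega(c,s,s')$ are dense in $\mathcal K$.

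\paragraph{Step 3: Utilities.}
Let $\nu\in\mathcal K$ be concentrated on $\Omega^*$. For an order in $\Omega^*$ and $s\in D_c$, set
\[
U_c(s)=\sup\{r\in D_1:(1,r)\prec(c,s)\}.
\]
Between any two $c$-bundles there are at least two $1$-bundles, so $U_c$ is finite and strictly increasing. Between any two $1$-bundles there is a $c$-bundle, so its range is dense. It therefore extends to an increasing homeomorphism of $\R$, measurably in the order. Strictly higher utility implies a higher rank.

Suppose $U_c(s)=U_d(r)$ for given real $s,r$ and $c\ne d$. Choose $s_-<s<s_+$ in $D_c$ and $r_-<r<r_+$ in $D_d$. Then $(d,r_-)\prec(c,s_+)$ holds and $(d,r_+)\prec(c,s_-)$ fails. The tie thus has probability at most
\[
\nu[(d,r_-)\prec(c,s_+)]-\nu[(d,r_+)\prec(c,s_-)].
\]
By \eqref{eq:K} we may replace $\nu$ by $\mu$, and the difference then tends to zero as the intervals shrink. So these utilities define a population, and they almost surely represent the order. By \eqref{eq:K}, their choice probabilities equal $P$ on $\prod_cD_c$, and hence everywhere by continuity. \qed

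\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:joint} and Corollary~\ref{cor:trans}}

Fix a grid and two upward closed sets of cells $O,O'$, each containing the top cell but not the bottom cell. Every path enters each of them exactly once. Its \emph{segment} is the part from the earlier entry edge to the later one, both included.

\begin{lemma}\label{lem:flow}
(a) Suppose segments are given nonnegative weights whose total on each edge $e$ is at most $m(e)$. Then some routing gives each segment a probability at least equal to its weight.

(b) Let $A_1,\dots,A_r$ be disjoint sets of edges entering $O$, and let $B$ be a set of edges entering $O'$. Let $F_q$ be the event that the path uses an edge of $A_q$ and an edge of $B$. There is an acyclic network with sources $1,\dots,r$ and one sink, built from distinct grid edges with their capacities, whose paths from source $q$ to the sink correspond exactly to the segments in $F_q$. The maximum flow from a set $Q$ of sources equals $\kappa_\G[\bigcup_{q\in Q}F_q]$.
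\end{lemma}

\begin{proof}
(a) Subtract the weights from $m$. For each segment, add a shortcut from its first cell to its last, carrying its weight. The result is a nonnegative unit flow on an acyclic graph, so it is a mixture of paths. Expanding the shortcuts gives the required routing.

(b) The inner nodes are the cells of $O\triangle O'$. Keep the edges within $O\setminus O'$ and reverse those within $O'\setminus O$. No edge joins these two sets, because $O$ and $O'$ are upward closed. An edge of $A_q$ that does not enter $O'$ has exactly one end in $O\triangle O'$; let it lead from source $q$ to that end. An edge of $B$ that does not enter $O$ also has exactly one such end; let it lead from there to the sink. Edges in $A_q\cap B$ lead directly from source $q$ to the sink. Discard all other edges. This gives the correspondence.

Let $F=\bigcup_{q\in Q}F_q$. A cut that separates $Q$ from the sink is a barrier for $F$. By the max-flow min-cut theorem, part (a), and the union bound,
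\[
\kappa_\G[F]\le\text{minimum cut}=\text{maximum flow}\le\max_{\text{routings }\pi}\pi(F)\le\kappa_\G[F].\qedhere
\]
\end{proof}

We repeatedly use the following consequence of Lemma~\ref{lem:real} and compactness.
\begin{itemize}
\item[$(*)$] A closed set of path distributions on $\G^1$ that meets every $\mathcal R^N$ meets the identified set.
\end{itemize}

\paragraph{Theorem~\ref{thm:main}(i) and Corollary~\ref{cor:trans}.}
Take $O'=\{z>x'\}$, and let $B$ be its entry edges in direction $j$. For $F=\{W\in E,J(x')=j\}$, take $O=\{z_k>t\}$. For $F=\{J(x)\in I,J(x')=j\}$, take $O=\{z>x\}$. By Lemma~\ref{lem:flow}, each grid of an exhausting sequence has a routing with $\pi(F)\ge\lim_N\kappa_{\G^N}[F]$. By $(*)$ and the union bound,
\[
\lim_N\kappa_{\G^N}[F]\le\sup_{\M(P)}\Pr[F]\le\kappa[F]\le\lim_N\kappa_{\G^N}[F].
\]
This proves the upper bounds and the last sentence of the theorem. The lower bounds follow by taking complements within $\{J(x')=j\}$.

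\paragraph{Theorem~\ref{thm:main}(ii).}
The function $S(w)=\Pr[W\ge w]$ is a sum of capacities, so it is common to all of $\M(P)$. Every $H$ satisfies
\begin{equation}\label{eq:lip}
|H(w)-H(w')|\le|S(w)-S(w')|,
\end{equation}
and hence so do $\overline H$ and $\underline H$. Choose a finite $\Lambda_0$ such that $S(\Lambda_0)$ is an $\epsilon/4$-net of $S(\Lambda)$. It suffices to approximate within $\epsilon/4$ on $\Lambda_0$.

On any grid, apply Lemma~\ref{lem:flow} with one source for each bracket of $\Lambda_0$. Connect a super-source to these sources by edges of unlimited capacity, one at a time, starting with the highest bracket. After each addition, augment to a maximum flow along shortest augmenting paths. These paths never return to the super-source, so the flow through an earlier source never decreases. The final flow therefore gives a routing with $\pi[W\ge w,J(x')=j]\ge\overline H(w)$ for all $w\in\Lambda_0$. Now apply $(*)$. For $\underline H$, start with the lowest bracket.

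\paragraph{Theorem~\ref{thm:main}(iii).}
Necessity follows from the union bound, since $\sigma(E)$ is a finite signed sum of values $\sigma([w,\infty))$ and the total mass. Conversely, \eqref{eq:core} implies $\sigma(E)\le\Pr[W\in E]$. So $w\mapsto\sigma([w,\infty))$ satisfies \eqref{eq:lip}, and it again suffices to treat a finite $\Lambda_0$, with brackets $E_q$.

On any grid, join the super-source to source $q$ with capacity $\sigma(E_q)$. A cut that spares exactly the new edges to the sources in $Q$ has capacity at least
\[
\sum_{q\notin Q}\sigma(E_q)+\kappa_\G\Big[W\in\bigcup_{q\in Q}E_q,\ J(x')=j\Big]\ge\sigma(\Lambda).
\]
Hence some flow saturates all new edges. Lemma~\ref{lem:flow}(a) gives a routing with $\pi[W\in E_q,J(x')=j]\ge\sigma(E_q)$ for all $q$. Both sides sum to $P_j(x')$, so equality holds. Apply $(*)$.

\paragraph{Theorem~\ref{thm:joint}.}
A family is in the pointwise closure if and only if each of its restrictions to a finite set $\Lambda_0^2$ can be approximated. Such a restriction is a linear function of the path distribution on any grid containing the stated points. Necessity follows because the routings on a grid form a compact set, and sufficiency follows from $(*)$. The $N$th program maximizes $\mathbb E_\pi g$ over $\mathcal R^N$. Its values decrease and bound $\mathbb Eg$ from above, and by $(*)$ their limit is reached on the identified set. \qed

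\subsection{Proof of Proposition~\ref{prop:three}}

Take $(t,k)=(0,1)$, $x'=(7,7,7)$, and $y^w=(w-9,w,w)$. A type whose indifference curve passes through $(0,z_2,z_3)$ has $W=\min(9,z_2,z_3)$. Indices run cyclically over $\{1,2,3\}$.

For each $r$, build a star $X_r$ by joining a center in $(5,6)^3$ to four points by line segments. Its two entry points have $z_1=0$, $z_3\in(4,5)$, and $z_2$ equal to the indices $r$ and $r+1$, respectively. Its two exit points have $z_r=7$ and $z_{r+1}=7$, respectively, with the other coordinates in $(7,8)$. In general position the three stars are disjoint.

Any entry--center--exit curve, extended at both ends parallel to $(1,1,1)$, is the indifference curve of a type. In each star, match entries to exits either \emph{straight} ($r$ to $r$ and $r+1$ to $r+1$) or \emph{crossed}. Give the six curves mass $1/6$ each, and translate by an independent vector uniform on a small ball, which removes ties. The eight populations so obtained have the same $P$, since $P_c(x)$ is the probability that the curve meets $\{z\ge x,z_c=x_c\}$ and they use the same pieces.

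Let $\sigma_j=\Pr[W\in\cdot\,,J(x')=j]$ in a population with $X_j$ crossed and $X_{j-1}$ straight. It has mass $1/6$ near each of the values $j$ and $j+1$. Each $\sigma_j$ is attained, and their sum is the distribution of $W$.

On a sufficiently fine grid, no cell of $\{z_1>0\}\setminus\{z>x'\}$ is visited by curves from two different stars. In every routing, mass that enters through $X_r$ must therefore leave through $X_r$. The entry--exit table of $X_r$ is $2\times2$ with all margins $1/6$, so it is symmetric. Only $X_1$ connects the indices 1 and 2. Throughout the identified set, then,
\[
\Pr[W\in[\tfrac32,\tfrac52),\ J(x')=1]=\Pr[W\in[\tfrac12,\tfrac32),\ J(x')=2].
\]
The triple $(\sigma_j)$ makes the left side $1/6$ and the right side $0$. \qed

\subsection{Proof of Proposition~\ref{prop:nofinite}}

A type that chooses 1 at $x$ and 2 at $x'$ switches from 1 to 2 between $(s,s)$ and $(s+1/N,s+1/N)$ for some $s\in\{0,1/N,\dots,(N-1)/N\}$. It then also chooses 2 at $(s,s+1/N)$. Hence $P_{12}\le N[F(0)-F(-1/N)]$, which tends to $f(0)$.

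Now take any grid, and a grid interval $(l,h)\subseteq(0,1)$ in coordinate 2. The direction-1 edge in this row at $z_1=s\in[0,1]$ has capacity $\int_l^hf(s-z)\,dz>(h-l)f(0)$. So the rows together can carry more than $f(0)$ straight across both $z_1=0$ and $z_1=1$. Complete this to a routing by Lemma~\ref{lem:flow}(a), with $O=\{z>x\}$ and $O'=\{z_1>1\}$. These paths choose 1 at $x$ and 2 at $x'$. Thus $\kappa_\G[J(x)=1,J(x')=2]>f(0)$, and Corollary~\ref{cor:trans} gives $\overline P_{12}=f(0)$.

Given finitely many budgets $z$, choose $\eta\in(0,1)$ so that none has $0<|z_1-z_2|\le\eta$. Take a continuous function supported on $[-\eta,\eta]$, with a negative minimum at zero and with integral zero on each half. Adding a small positive multiple of it to $f$ preserves the hypotheses and the given choice probabilities, but lowers $f(0)$. \qed

\subsection{Proof of Theorem~\ref{thm:finite}}

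Change coordinates so that $V_c(s)=s$, and let $f_c$ be the density of $\varepsilon_c$. By induction, it suffices to add one point $s$ to one set $\G_k$. This splits a grid interval $I_k$ into a lower part $I^-$ and an upper part $I^+$. The \emph{slab} is the set of old cells whose $k$th side is $I_k$. An edge $e$ within the slab splits into $e^-$ and $e^+$; put $\phi(e)=m(e^-)/m(e)$. Put $\phi(e)=1$ if $e$ starts below the slab, and $\phi(e)=0$ if it ends above the slab.

We claim that $\phi$ is nonincreasing along every path. Let $\rho_c(u;I)=\int_If_c(u-z)\,dz$. By log-concavity, $f_c(u-z')/f_c(u-z)$ is nondecreasing in $u$ when $z'>z$. Hence $\rho_c(u;I)/f_c(u-z)$ is nondecreasing if $I$ lies above $z$, and nonincreasing if $I$ lies below $z$. In particular, $\rho_k(u;I^+)/\rho_k(u;I^-)$ is nondecreasing, so $r(u)=\rho_k(u;I^-)/\rho_k(u;I_k)$ is nonincreasing.

Consider a cell $\prod_cI_c$ in the slab, with $I_c=(l_c,h_c)$, and put $\rho(u)=\prod_c\rho_c(u;I_c)$. Let $e$ enter it in direction $c\ne k$ and $e'$ leave it in direction $d\ne k$. By \eqref{eq:cap} and independence, $\phi(e)$ and $\phi(e')$ are the means of $r(u)$ under densities proportional to
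\[
\rho(u)\frac{f_c(u-l_c)}{\rho_c(u;I_c)}\qquad\text{and}\qquad\rho(u)\frac{f_d(u-h_d)}{\rho_d(u;I_d)}.
\]
The ratio of the second to the first is nondecreasing, so the second distribution stochastically dominates the first. Thus $\phi(e)\ge\phi(e')$. The other cases of the claim are immediate.

Draw a path from the given routing and an independent uniform $\xi\in(0,1)$. Insert $(k,s)$ in the ranking after exactly those steps $e$ with $\phi(e)>\xi$. By the claim, this defines a path on the finer grid that extends the old one. The edge $e^-$ is used with probability $m(e)\phi(e)=m(e^-)$, the edge $e^+$ with probability $m(e^+)$, and unsplit edges keep their probabilities. Each new edge across $z_k=s$ is the only such edge incident to its initial cell. Flow conservation at that cell therefore forces its probability to equal its capacity. We have obtained a routing. \qed

\subsection{Proof of Theorem~\ref{thm:logit}}

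\paragraph{Step 1: Winners and losers.}
The Gumbel density is log-concave, so by Theorem~\ref{thm:finite} we may use the grid $\G_c=\{x_c,x'_c\}$. Let $O=\{z>x\}$ and $O'=\{z>x'\}$. A path is a \emph{winner} if it enters $O$ strictly before $O'$, and a \emph{loser} in the reverse case. It enters $O\cap O'$ in direction $c$ with probability $P_c(\bar x)$. It is then a winner with $J(x')=c$ if $x'_c>x_c$, and a loser with $J(x)=c$ if $x_c>x'_c$. If $x_c=x_c'$, it is neither and chooses $c$ at both budgets, which accounts for $D_{ij}$.

Winners' and losers' segments use disjoint edges, so by Lemma~\ref{lem:flow}(a) they can be optimized separately. It suffices to show that $\Gamma_j(I)$ is the maximum flow on winners' segments with $J(x)\in I$ and $J(x')=j$. This statement and its mirror image give the upper bound directly. For the lower bound, maximize the winners with $J(x)\ne i$, $J(x')=j$ and the losers with $J(x)=i$, $J(x')\ne j$, and subtract them from the totals above. The case $\delta_j=0$ is trivial, so assume $\delta_j>0$.

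\paragraph{Step 2: The winners' network.}
Label a cell of $O\setminus O'$ by $K=\{c:\delta_c>0,\ z_c>x_c'\}$, and write $K+c$ for $K\cup\{c\}$. Only the cells $K\subseteq T$ can lead to $J(x')=j$. The cell $T$ has a single outgoing edge, which enters $O'$ in direction $j$. By conservation it can carry everything that reaches $T$, so we treat $T$ as the sink.

Integrals below are over $\theta\in(0,\infty)$ unless limits are shown. Put $q_c=e^{-\delta_c\theta}$ and
\[
\omega=e^{-A\theta}(1-q_j),\qquad \rho^S_K=\prod_{c\in K}q_c\prod_{c\in S\setminus K}(1-q_c)\quad(K\subseteq S).
\]
The function $\omega$ is log-concave, and
\begin{equation}\label{eq:deriv}
(\rho^S_K)'=\sum_{c\in S\setminus K}\delta_c\rho^S_{K+c}-\delta_K\rho^S_K.
\end{equation}
Insert $P_c(z)=\int e^{V_c(z_c)}\exp(-\theta\sum_de^{V_d(z_d)})$ in \eqref{eq:cap}. The edge $K\to K+c$ has capacity $a_c'\int\omega\rho^T_{K+c}$. The edge entering $K$ from outside $O$ in direction $c$ has capacity
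\[
a_c\!\int\!\omega\rho_K^T\ \ (\delta_c=0),\qquad
a_c\!\int\!\omega(\rho^T_K+\rho^T_{K+c})\ \ (c\in T\setminus K),\qquad
a_j\!\int\! e^{-A\theta}\rho^T_K\ \ (c=j).
\]
Those with $c\in I$ are the available supplies.

Let $b=a_{I\setminus\{j\}}$ and $\gamma=a_j\I[j\in I]$. For $c\in T$, let $r_c=1$ if $c\in I$ and $r_c=a_c'/\delta_c$ otherwise. The supplies at the cells $K\supseteq M$, together with the edges entering these cells from other cells $K$, form a cut. Its capacity is
\begin{equation}\label{eq:psi}
\Psi(M)=\Big(b+\sum_{c\in M}r_c\delta_c\Big)\int\omega e^{-\delta_M\theta}+\frac{\gamma}{A+\delta_M},
\end{equation}
which is the expression minimized in \eqref{eq:gamma}. So the maximum flow is at most $\Gamma_j(I)$.

For each $c\in I\cap T$ and $K\not\ni c$, reserve $a_c\int\omega\rho^T_{K+c}$ of the edge $K\to K+c$ to forward that part of the direction-$c$ supply. It then suffices to find a flow in the \emph{reduced network}, which has
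\[
\text{supply }\int\zeta\rho^T_K\text{ at }K,\qquad
\text{capacity }r_c\delta_c\int\omega\rho^T_{K+c}\text{ on }K\to K+c,
\]
where $\zeta=b\omega+\gamma e^{-A\theta}$. We study this network, and \eqref{eq:psi}, for arbitrary nonnegative $b,\gamma,r_c$.

\paragraph{Step 3: Saturating a block.}
\emph{Claim.} Suppose $r_c=r>0$ on a nonempty set $B\subseteq T$, $r_c\ge r$ on $R=T\setminus B$, and $\Psi(B)\le\Psi(\emptyset)$. Then the supplies at the cells not containing $B$ can saturate every edge into the set of cells containing $B$.

Write cells as $(K,L)$, with $K\subseteq B$ and $L\subseteq R$, and abbreviate $\rho_K=\rho_K^B$. The hypothesis says that $r\delta_B\int\omega\rho_B\le\int\zeta(1-\rho_B)$. By using only a fixed fraction of the supplies concerned, we may assume equality. Put
\[
Z(\theta)=\int_\theta^\infty\zeta,\qquad \phi_K=\frac{\int Z\rho_K}{r\int\omega\rho_K}.
\]
Integration by parts gives $\delta_B\int Z\rho_B=\int\zeta(1-\rho_B)$, so $\phi_B=1$. The ratio
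\[
\frac{Z(\theta)}{\omega(\theta)}=b\int_0^\infty\frac{\omega(\theta+s)}{\omega(\theta)}\,ds+\frac{\gamma}{A(1-q_j)}
\]
is nonincreasing, by log-concavity. Now $\phi_K$ is the mean of $Z/(r\omega)$ under the density proportional to $\omega\rho_K$, and $\rho_K/\rho_B$ is nondecreasing. Hence $0\le\phi_K\le1$.

On every edge in a direction $c\in B$ that ends at $(K,L)$, send the fraction $\phi_K$ of its capacity. This saturates the required edges. For $K\ne B$, supply plus inflow minus outflow at $(K,L)$ is now $\int g_K\rho^R_L$, where
\[
g_K=\zeta\rho_K+r\omega\Big(\phi_K\delta_K\rho_K-\sum_{c\in B\setminus K}\phi_{K+c}\delta_c\rho_{K+c}\Big).
\]
By \eqref{eq:deriv} and $\rho_K(0)=0$, we have $\int g_K=\int\zeta\rho_K-\int Z\rho_K'=0$. So $\Phi_K(\theta)=\int_\theta^\infty g_K$ vanishes at $0$ and at $\infty$.

For $K\ne B$ and $c\in R\setminus L$, send $\delta_c\int\Phi_K\rho^R_{L+c}$ along $(K,L)\to(K,L+c)$. By \eqref{eq:deriv}, the additional net outflow at $(K,L)$ is $\int\Phi_K(\rho^R_L)'=\int g_K\rho^R_L$, which restores conservation. Since $r_c\ge r$, these flows are feasible if
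\begin{equation}\label{eq:sandwich}
0\le\Phi_K\le r\omega\rho_K.
\end{equation}
For the first inequality, note that
\[
\frac{\theta g_K}{\omega\rho_K}=(b+r\phi_K\delta_K)\theta+\frac{\gamma\theta}{1-e^{-\delta_j\theta}}
-r\sum_{c\in B\setminus K}\frac{\phi_{K+c}\delta_c\theta}{e^{\delta_c\theta}-1}
\]
is nondecreasing. Thus $\Phi_K$ first rises and then falls. For the second, note that
\[
\frac{(r\omega\rho_K-\Phi_K)'}{\omega\rho_K}=r\frac{\omega'}{\omega}+b-r(1-\phi_K)\delta_K+\frac{\gamma}{1-e^{-\delta_j\theta}}
+r\sum_{c\in B\setminus K}\frac{(1-\phi_{K+c})\delta_c}{e^{\delta_c\theta}-1}
\]
is nonincreasing. Thus $r\omega\rho_K-\Phi_K$ also first rises and then falls. Both functions vanish at $0$ and $\infty$, which proves \eqref{eq:sandwich} and the claim.

Count the saturated edges as supply, in addition to the original, unscaled supply. The cells containing $B$ then form a reduced network again, with $(T,A,b)$ replaced by $(R,A+\delta_B,b+r\delta_B)$. Its cut function is $M\mapsto\Psi(B\cup M)$. If $r=0$, the same reduction holds without any condition on $\Psi$.

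\paragraph{Step 4: Reduction to blocks.}
Relabel $T=\{1,\dots,h\}$ so that $r_1\le\dots\le r_h$; this is the order in the theorem. Let $v=\min_{0\le k\le h}\Psi(\{1,\dots,k\})$. We construct a flow of value at least $v$, and may assume $v>0$ and $h\ge1$.

Put $t_k=\delta_1+\dots+\delta_k$, with $t_0=0$. Let $Y$ be the continuous function with $Y(0)=b$ and slope $r_k$ on $[t_{k-1},t_k]$. The inequality $\Psi(\{1,\dots,k\})\ge v$ is equivalent to
\[
Y(t_k)\ge\chi(t_k),\qquad \chi(t)=\big(v(A+t)-\gamma\big)(A+t+\delta_j)/\delta_j,
\]
and $\chi$ is strictly convex. Holding $v,A,\gamma,\delta$ fixed, consider the polyhedron
\[
\{(b,r_1,\dots,r_h):\ b\ge0,\ \ 0\le r_1\le\dots\le r_h,\ \ Y(t_k)\ge\chi(t_k)\text{ for }k=0,\dots,h\}.
\]
It lies in the nonnegative orthant, so our parameter vector is coordinatewise at least a convex combination of its vertices. Supplies and capacities are affine and nondecreasing in these parameters. By averaging flows, it suffices to treat a vertex.

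At a vertex, divide $T$ into maximal blocks of equal slope. At knots $t_k$ interior to a block, $Y>\chi$ by strict convexity. We claim that $Y=\chi$ at the right end of each block of positive slope. Otherwise, take the function that is linear on each block, equals one at that endpoint, and vanishes at all other block endpoints. Adding a small multiple of it to $Y$, of either sign, leaves $b$ and all equalities between slopes unchanged. It changes only positive slopes, and changes $Y(t_k)$ only where the constraint is slack. Both perturbations are feasible, which is impossible at a vertex.

Thus $\Psi$ equals $v$ at the end of each block of positive slope, and is at least $v$ at its start. Apply Step~3 to the blocks in order. The last reduced network is the single cell $T$, with supply $\Psi(T)\ge v$. The maximum flow is therefore at least $v\ge\Gamma_j(I)$. Together with Step~2, this proves both the formula and the statement about initial segments. \qed

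\end{document}
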